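\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cco}{\overline{co}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

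\begin{document}

\title[Super Daugavet points in small combinations of slices]{Super Daugavet points in small convex combinations of slices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'in, Perreau, and Rueda Zoca renormed $C[0,1]$ so that convex combinations of slices of arbitrarily small diameter contain super Daugavet points. We give a short, self-contained proof of their theorem, for the same norm and the same set of points. The slices are explicit, each being defined by two point evaluations, and the average of $n$ of them has diameter $O(1/n)$. Neither Bourgain's lemma nor the theorem of Argyros, Odell, and Rosenthal is used. We also deduce that the space has super Daugavet points which are points of strong regularity.
\end{abstract}

\maketitle

\section{Introduction}

Slices, relatively weakly open sets, and convex combinations of slices give three ways of looking for small pieces of a convex set. They lead respectively to the Radon--Nikod\'ym property, the convex point of continuity property, and strong regularity (see \cite{ggms}). The last two kinds of sets can behave in opposite ways. Adapting Poulsen's simplex \cite{poulsen}, Argyros, Odell, and Rosenthal \cite{aor} built a convex set $K_0\subseteq c_0$ which has arbitrarily small convex combinations of slices, although all its non-empty relatively weakly open subsets have full diameter. Becerra Guerrero, L\'opez-P\'erez, and Rueda Zoca \cite{blr} then used $K_0$ to produce unit balls with the same behaviour.

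The pointwise side of the subject began with the Daugavet points and $\Delta$-points of \cite{ahlp}, which are defined through slices. Mart\'in, Perreau, and Rueda Zoca \cite{mpr} introduced the corresponding notions for weakly open sets and for convex combinations of slices, and separated them by a series of examples. The most demanding result of their paper is the last of these, \cite[Theorem~4.23]{mpr}. It says that, for a renorming of $C[0,1]$, every point of an affine copy $A$ of $K_0$ is a super Daugavet point, while $A$ meets convex combinations of slices of the ball of arbitrarily small diameter. Thus a super Daugavet point need not be a ccs $\Delta$-point. Our purpose is to give a simpler proof of this theorem.

In \cite{mpr}, the first assertion is split into two cases by \cite[Lemma~2.4]{blr} and is obtained by two successive weak approximations. The second takes four steps. Small combinations of slices of $K_0$ are imported from \cite[Theorem~1.2]{aor}. A long estimate of convex coefficients, following \cite{blr}, turns them into small combinations of weakly open subsets of the ball. Bourgain's lemma leads back to slices. Finally, the slices which miss $A$ are discarded and the resulting error is estimated. Later work on balls of this shape also proceeds by estimating convex coefficients \cite{cobollo,lr}, and we know of no other proof of the theorem.

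Here the first assertion is proved with a single sequence. For the second, we write the slices down and bound their average by one convex inequality, which only has to be checked on the sets generating the ball. On $K_0$, the check reduces to evaluating at three points.

Let us specify what is borrowed. The set $K_0$ comes from \cite{aor}. The norm, and the use of one functional to tell $A$ from the other generators of the ball, come from \cite{blr,mpr}. Our sequence for the first assertion adapts the one used for the diameter two property in \cite[Theorem~2.5]{blr}, and the perturbation $(\one-h)f+h$ which appears in it is standard (see e.g.\ \cite[Proposition~2.1]{gmr}). Lemma~\ref{lem:ineq} gives a quantitative form of the result from \cite{aor} recalled above; we have not compared it with the argument given there and claim no priority for it. Coordinates with a common predecessor are used in a related way, for a tree simplex, in \cite[Section~2]{cobollo}.

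Section~\ref{sec:notation} describes the space, and Section~\ref{sec:main} contains the whole proof of the theorem. In Section~\ref{sec:sr} we go a little further and find a single super Daugavet point lying in arbitrarily small convex combinations of slices. Section~\ref{sec:question} poses a question.

\section{Notation and preliminary results}\label{sec:notation}

All spaces are real, and $B_X$ and $S_X$ are the unit ball and the unit sphere of $X$. A \emph{slice} of $B_X$ is a non-empty set of the form $\{x\in B_X\colon \psi(x)<c\}$ with $\psi$ affine and continuous. A \emph{ccs} is a finite convex combination $\sum_i\lambda_iS_i$ of slices, with all $\lambda_i>0$.

\begin{definition}[see \cite{mpr}]
A point $x\in S_X$ is
\begin{enumerate}
\item a \emph{super Daugavet point} if $\sup_{y\in W}\norm{x-y}=2$ whenever $W\subseteq B_X$ is non-empty and relatively weakly open;
\item a \emph{ccs $\Delta$-point} if $\sup_{y\in D}\norm{x-y}=2$ whenever $D$ is a ccs of $B_X$ with $x\in D$;
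\item a \emph{point of strong regularity} if it belongs to ccs of $B_X$ of arbitrarily small diameter.
\end{enumerate}
\end{definition}

\subsection{The set $K_0$}
Let $(e_j)$ be the unit vector basis of $c_0$ and let $(\eps_n)$ be a non-increasing null sequence of positive numbers. Start from $K_1=\{e_1\}$, $g_1=e_1$, and $m_1=l_1=1$. At step $n$, put
\[
K_{n+1}=\co\bigl(K_n\cup\{g_i+e_{m_n+i}\colon 1\leq i\leq l_n\}\bigr),\qquad m_{n+1}=m_n+l_n,
\]
and extend the list $g_1,\dots,g_{l_n}$ to an $\eps_{n+1}$-net $g_1,\dots,g_{l_{n+1}}$ in $K_{n+1}$. Then $K_0$ is the closure of $\bigcup_nK_n$.

It helps to label the vertices by their last non-zero coordinate. Put $v_1=e_1$. Each $j\geq2$ is uniquely of the form $m_n+i$ with $1\leq i\leq l_n$, and we put $p_j=g_i$ and $v_j=p_j+e_j$. The construction gives at once the following two facts, which are all that we need from it.
\begin{enumerate}
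\item[(P1)] $K_0=\cco\{v_j\colon j\in\N\}$, and $p_j\in\co\{v_1,\dots,v_{j-1}\}$ for $j\geq2$.
\item[(P2)] $G:=\{g_i\colon i\in\N\}$ is dense in $K_0$, and $J(g):=\{j\geq2\colon p_j=g\}$ is infinite for every $g\in G$.
\end{enumerate}
By (P1) and induction, $p_j$ is supported in $\{1,\dots,j-1\}$, and the elements of $K_0$ have all their coordinates in $[0,1]$.

\subsection{The renorming}
Write $\norm{\cdot}$ for the supremum norm of $C[0,1]$. Fix disjointly supported functions $h_k\in C[0,1]$ and points $t_k$ such that $0\leq h_k\leq1$, $h_k(t_k)=1$, and $h_k(0)=0$ for every $k\in\N$. For $x\in c_0$, let
\[
\widehat x:=2\sum\nolimits_kx(k)h_k-\one,\qquad\text{so that}\qquad \widehat x(t_k)=2x(k)-1,\quad \widehat x(0)=-1.
\]
Fix $0<\eps<1$, let $\delta_0$ be the evaluation at $0$, and define
\[
A:=\{\widehat x\colon x\in K_0\},\qquad B:=(1-\eps)B_{C[0,1]}+\eps B_{\ker\delta_0},\qquad B_\eps:=\cco(A\cup-A\cup B).
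\]
Since $(1-\eps)B_{C[0,1]}\subseteq B_\eps\subseteq B_{C[0,1]}$, the set $B_\eps$ is the unit ball of a norm $\norm{\cdot}_\eps$ with
\begin{equation}\label{eq:equiv}
\norm{f}\leq\norm{f}_\eps\leq(1-\eps)^{-1}\norm{f}.
\end{equation}
This is the norm of \cite[Subsection~4.6]{mpr}, where $A$ is written $2(K_0-\frac{\one}{2})$. The elements of $A$ take the value $-1$ at $0$, so they lie on the new unit sphere. Diameters will always refer to $\norm{\cdot}_\eps$.

\section{Super Daugavet points which are not ccs \texorpdfstring{$\Delta$}{Delta}-points}\label{sec:main}

\begin{theorem}[{\cite[Theorem~4.23]{mpr}}]\label{thm:main}
The following hold in $(C[0,1],\norm{\cdot}_\eps)$.
\begin{enumerate}
\item All the points of $A$ are super Daugavet points.
\item Given $\eta>0$, some ccs $D$ of $B_\eps$ satisfies $D\cap A\neq\emptyset$ and $\diam(D)<\eta$.
\end{enumerate}
Consequently, some super Daugavet point is not a ccs $\Delta$-point.
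\end{theorem}

The first assertion needs no preparation.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $x\in K_0$ and let $W\subseteq B_\eps$ be non-empty and relatively weakly open. As $A$ and $B$ are convex and $G$ is dense in $K_0$, the set $W$ contains a function
\[
f=\alpha\widehat g-\beta\widehat y+\gamma b,
\]
where $g\in G$, $y\in K_0$, $b\in B$, and $\alpha,\beta,\gamma\geq0$ add up to $1$. The affine map $u\mapsto(\one-h_j)u+h_j$ sends each of $B_{C[0,1]}$ and $B_{\ker\delta_0}$ into itself, so it sends $B$ into $B$. Hence, for $j\in J(g)$,
\[
f_j:=\alpha\widehat{v_j}-\beta\widehat y+\gamma\bigl((\one-h_j)b+h_j\bigr)\in B_\eps.
\]
Let $j\to\infty$ in $J(g)$. The functions $f_j-f=(2\alpha\one+\gamma(\one-b))h_j$ are uniformly bounded and tend to $0$ pointwise, hence weakly. So $f_j\in W$ for large $j$. Since $x,y\in c_0$,
\[
\norm{f_j-\widehat x}_\eps\geq f_j(t_j)-\widehat x(t_j)=2-2\beta y(j)-2x(j)\longrightarrow2.\qedhere
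\]
\end{proof}

For the second assertion we use two inequalities between the coordinates of a point of $K_0$.

\begin{lemma}\label{lem:ineq}
Let $g\in G$, let $J\subseteq J(g)$ be finite, and let $x\in K_0$. Then
\begin{enumerate}
\item[(a)] $\sum_{j\in J}x(j)\leq1$;
\item[(b)] $\abs{x(k)-g(k)}+x(j)\leq1+v_k(j)$ for all $j\in J$ and $k\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi\colon c_0\to\R$ be continuous and convex, and suppose that it depends only on the coordinates in a finite set $F$ with $1\in F$. We claim that $\Phi\leq M:=\max_{l\in F}\Phi(v_l)$ on $K_0$. Indeed, if $l\notin F$, then (P1) gives $\Phi(v_l)=\Phi(p_l)\leq\max_{i<l}\Phi(v_i)$. By induction $\Phi(v_l)\leq M$ for every $l$, and the claim follows. We apply it to the left-hand sides of (a) and (b).

(a). Take $F=J\cup\{1\}$. For $j\in J$ we have $g(j)=p_j(j)=0$. So the sum equals $1$ at $v_l=g+e_l$ for $l\in J$, and it equals $0$ at $v_1$.

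(b). Take $F=\{1,j,k\}$. The term $\abs{x(k)-g(k)}$ is at most $1$ on $K_0$. This gives the inequality at $x=v_k$, and also at $x=v_1$ because $v_1(j)=0$. If $j\neq k$, the left-hand side at $x=v_j=g+e_j$ equals $0+1$.
\end{proof}

We can now exhibit the slices. Consider the continuous affine functions
\[
\psi_j(f):=\bigl(1-f(t_j)\bigr)+\frac2\eps\bigl(1+f(0)\bigr)\qquad(f\in C[0,1],\ j\in\N).
\]

\begin{proposition}\label{prop:slices}
Let $g\in G$ and let $J\subseteq J(g)$ have $n\geq 1$ elements. For $j\in J$, the set
$S_j:=\{f\in B_\eps\colon\psi_j(f)<1/n\}$
is a slice of $B_\eps$ containing $\widehat{v_j}$, and
\[
\frac1n\sum_{j\in J}S_j\subseteq\widehat g+\frac3nB_{C[0,1]}.
\]
\end{proposition}

\begin{proof}
We have $\psi_j(\widehat x)=2(1-x(j))$ for $x\in K_0$. In particular $\psi_j(\widehat{v_j})=0$, which gives the first statement.

Fix $t\in[0,1]$ and choose $k$ such that $h_i(t)=0$ for all $i\neq k$. We claim that
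\begin{equation}\label{eq:key}
\abs{f(t)-\widehat g(t)}\leq2v_k(j)+\psi_j(f)\qquad(f\in B_\eps,\ j\in J).
\end{equation}
The functions $f$ satisfying this inequality form a closed convex set, so it suffices to consider $f\in A\cup-A\cup B$. If $f=\widehat x\in A$, the left-hand side is at most $2\abs{x(k)-g(k)}$, and Lemma~\ref{lem:ineq}(b) applies. If $f\in-A\cup B$, then $1+f(0)\geq\eps$ and $f(t_j)\leq1$, so $\psi_j(f)\geq2$, while the left-hand side is at most $2$. This proves \eqref{eq:key}.

Now take $f_j\in S_j$ for $j\in J$. Averaging \eqref{eq:key} and using Lemma~\ref{lem:ineq}(a) with $x=v_k$, we obtain
\[
\Bigl|\frac1n\sum_{j\in J}f_j(t)-\widehat g(t)\Bigr|\leq\frac2n\sum_{j\in J}v_k(j)+\frac1n\leq\frac3n.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By (P2), Proposition~\ref{prop:slices} can be applied with any $n$. The ccs $D=\frac1n\sum_{j\in J}S_j$ contains the point $a=\frac1n\sum_{j\in J}\widehat{v_j}$ of $A$, and \eqref{eq:equiv} gives
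\[
\diam(D)\leq\frac{6}{(1-\eps)n}.
\]
This proves (2). As soon as $n>3/(1-\eps)$, the point $a$ is not a ccs $\Delta$-point, although it is a super Daugavet point by (1).
\end{proof}

\begin{remark}
The interval $[0,1]$ served only to provide the functions $h_k$ and a point where they all vanish. So the proof works in $C(L)$ for every infinite compact Hausdorff space $L$. In particular, it works in the space $c$, with $h_k=e_k$ and the limit functional in place of $\delta_0$, where $B_\eps$ is the ball from the proof of \cite[Theorem~2.5]{blr}. The Daugavet property of $\ker\delta_0$ therefore plays no role.
\end{remark}

\section{A super Daugavet point which is a point of strong regularity}\label{sec:sr}

In Theorem~\ref{thm:main}(2), the point of $D\cap A$ may depend on $\eta$. Proposition~\ref{prop:slices} places small ccs near every point of $A$, and this allows us to remove the dependence. For the weaker notion of super $\Delta$-point, an example of this kind is given in \cite[Subsection~4.5]{mpr}.

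\begin{theorem}\label{thm:sr}
A norm dense subset of $A$ consists of points of strong regularity of $B_\eps$. In particular, a super Daugavet point can be a point of strong regularity.
\end{theorem}

\begin{proof}
Write $U=B_{C[0,1]}$. By Proposition~\ref{prop:slices} and (P2), for all $a\in A$ and $n\in\N$ there are $n$ slices of $B_\eps$, each meeting $A$, whose average is contained in $a+\frac4nU$. We iterate this along a tree.

Fix $a_\emptyset\in A$ and $r_0>0$, and put $T_0=\{\emptyset\}$. Suppose that a finite set $T_k$, points $a_s\in A$ for $s\in T_k$, and $r_k>0$ are given. Take an integer $n\geq8/r_k$ and put $T_{k+1}=T_k\times\{1,\dots,n\}$. Choose slices $S_{(s,i)}$ of $B_\eps$ and points $a_{(s,i)}\in A\cap S_{(s,i)}$ with
\begin{equation}\label{eq:tree}
\frac1n\sum_{i=1}^nS_{(s,i)}\subseteq a_s+\frac{r_k}2U\qquad(s\in T_k).
\end{equation}
Slices are relatively open, so we may choose $0<r_{k+1}\leq r_k/2$ with
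\begin{equation}\label{eq:room}
A\cap(a_s+r_{k+1}U)\subseteq S_s\qquad(s\in T_{k+1}).
\end{equation}

For $s\in T_k$ and $m\geq k$, let $a_s^m\in A$ be the average of the points $a_{s'}$ over those $s'\in T_m$ which extend $s$. By \eqref{eq:tree}, $\norm{a_s^{m+1}-a_s^m}\leq r_m/2$. As $A$ is closed, $(a_s^m)_m$ converges to some $b_s\in A$, and
\[
\norm{b_s-a_s}\leq\sum\nolimits_{m\geq k}r_m/2\leq r_k.
\]
Thus $b_s\in S_s$ for $s\neq\emptyset$, by \eqref{eq:room}. For every $k$, the point $b_\emptyset$ is the average of $(b_s)_{s\in T_{k+1}}$, so it belongs to the ccs $\abs{T_{k+1}}^{-1}\sum_{s\in T_{k+1}}S_s$. By \eqref{eq:tree} and \eqref{eq:equiv}, this ccs has diameter at most $r_k/(1-\eps)$, which tends to $0$. Hence $b_\emptyset$ is a point of strong regularity, and $\norm{b_\emptyset-a_\emptyset}\leq r_0$.
\end{proof}

\begin{remark}
The dense subset cannot be all of $A$. The convex inequality $\dist_{\norm{\cdot}}(f,A)\leq\frac2\eps(1+f(0))$ holds on $A\cup-A\cup B$, hence on $B_\eps$. So $A$ is the face $\{f\in B_\eps\colon f(0)=-1\}$. The coordinates of $e_1$ are $0$ or $1$, so $e_1$ is extreme in $K_0$ and $\widehat{e_1}$ is extreme in $B_\eps$. If a ccs $\sum_i\lambda_iS_i$ contains $\widehat{e_1}$, then it contains the relative weak neighbourhood $\bigcap_iS_i$ of $\widehat{e_1}$; this is the argument of \cite[Proposition~3.13]{mpr}. By Theorem~\ref{thm:main}(1), $\widehat{e_1}$ is a ccs $\Delta$-point.
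\end{remark}

\section{A commented open question}\label{sec:question}

The spaces considered above all contain $c_0$. Super Daugavet points themselves do not require this, since they exist in a renorming of $\ell_2$ \cite{hlpv}. We do not know whether Theorem~\ref{thm:sr} has a counterpart in that setting.

\begin{question}
Can a reflexive space have a super Daugavet point which is a point of strong regularity?
\end{question}

\end{document}
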